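\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\pp}{\mathbf p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Av}{Av}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
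\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On the Hecke fields of families of positive slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hecke fields, eigencurve, complex multiplication, roots of unity}
\subjclass[2020]{Primary: 11F33, Secondary: 11F11, 11R18}

\begin{abstract}
Hida's horizontal theorem recognizes the CM families among the $p$-adic
families of modular forms of slope zero by the size of their Hecke
fields. We solve the same problem for the families of any slope that
reach the boundary of weight space with slope at most a constant times
the valuation of the weight. Along such a family, if it has no complex
multiplication, the degree of the $U_p$-eigenvalue over the maximal
abelian extension $\Qab$ tends to infinity in each weight. Consequently,
for fixed $N,p,k,h,d$, only finitely many non-CM newforms of weight $k$
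and level $Np^r$ have a $p$-th coefficient of valuation at most $hp^{-r}$
and of degree at most $d$ over $\Qab$. There is no hypothesis on $p$, on
the tame level or on the residual representation.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A theorem of Hida \cite{Hid11,Hid14} says that the Hecke fields of a
$p$-adic family of ordinary forms detect complex multiplication. Let $f$
run through the members of one weight. The Nebentypus puts larger and
larger cyclotomic fields inside the Hecke field $K_f$, so $[K_f:\Q]$ grows
in every family. The CM families are those in which the degree over
$\Q(\mu_{p^\infty})$ stays bounded.

One would like to have the same criterion in positive slope. A Coleman
family over an affinoid disc has only finitely many members of a given
weight, so the problem concerns the families that reach the boundary of
weight space. These are the families of the spectral halo
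\cite{BK05,LWX17,AIP18}. As far as we know, the problem has been open for
all such families of positive slope. In this article we solve it, and at
the same time we replace $\Q(\mu_{p^\infty})$ by the maximal abelian
extension $\Qab$.

The result can be stated without mentioning families. Fix a prime $p$, an
integer $N\ge1$ prime to $p$, a weight $k\ge2$ and integers $h,d\ge1$. Let
$v$ be a $p$-adic valuation on $\Qb$ with $v(p)=1$. We prove that, as $r$
varies, only finitely many non-CM newforms $f$ of weight $k$ and level
$N'p^r$, with $N'\mid N$ and any Nebentypus, satisfy
\begin{equation}\label{eq:main}
 v(a_p(f))\le h\,p^{-r}
 \qquad\text{and}\qquad
 [\Qab(a_p(f)):\Qab]\le d .
\end{equation}
This is Theorem~\ref{thm:main}. The criterion for families is
Theorem~\ref{thm:criterion}. The proof has three parts.

Section~\ref{sec:roots} does not involve modular forms. It determines the
linear relations among roots of unity whose coefficients are values of
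fixed bounded functions on an annulus at $p$-power roots of unity
(Theorem~\ref{thm:independence}). For power series, rigidity statements of
this kind are due to Monsky \cite{Mon81}, Hida \cite{Hid11} and Serban
\cite{Ser18}. In positive slope we have to allow Laurent series, and over
$\Qab$ we have to allow roots of unity of any order. We handle both by
differentiating the relation, which makes sense modulo the different of a
cyclotomic field.

Section~\ref{sec:families} introduces the families. By a theorem of
Loxton, the minimal polynomial of $a_p(f)$ in \eqref{eq:main} has
coefficients that are short sums of roots of unity. From this and
Section~\ref{sec:roots} we deduce that the function $a_p$ on the family is
algebraic over the ring spanned by the functions $(1+T)^\gamma$,
$\gamma\in\Z_p$, where $T$ is the weight variable. The combination of
Loxton's theorem with results on torsion points comes from Dvornicich and
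Zannier \cite{DZ07}, and Stubley \cite{Stu23} used short sums of roots of
unity in a similar way to study weight one forms in ordinary families.

Section~\ref{sec:growth} shows that such an algebraic relation forces
complex multiplication. Although \eqref{eq:main} concerns a single weight,
here we use all of them. The relation bounds the Hecke fields in every
weight, so the other Hecke eigenvalues $a_\ell$ satisfy relations of the
same kind. We show that the exponents $\gamma$ in the relation for
$a_\ell$ are logarithms of Weil $\ell$-numbers lying in a field of bounded
degree. Hence their number is bounded independently of $\ell$
(Proposition~\ref{prop:exponents}). This contradicts the independence of
the Galois representations attached to non-CM forms of different weights.

The growth we obtain need not be visible in the completion of $K_f$ at $p$.

\begin{example}
Let $p=2$, $N=1$, and let $\chi$ have conductor $2^r$ and parity $(-1)^k$.
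For large $r$ the slopes of the overconvergent cusp forms of weight
$(k,\chi)$ are $j\,2^{3-r}$, $j=1,2,\dots$, each with multiplicity one
\cite{BK05}. Fix $j$. For large $r$ the $j$-th eigenform is a newform, and
by multiplicity one its coefficients lie in $\Q_2(\chi)$. It is not CM,
since a CM newform of $2$-power level with $a_2\neq0$ has slope $(k-1)/2$.
Our result with $h=8j$ shows that the degree of its coefficient $a_2$ over
$\Qab$ tends to infinity with $r$.
\end{example}

Serre \cite{Ser97} and Shin and Templier \cite{ST14} proved that, under
conditions on the levels, most forms of large level have a Hecke field of
large degree over $\Q$. In our setting that growth is already explained by
the Nebentypus. The closest earlier work is Hida's. Besides the papers
quoted above, \cite{Hid12} applies the horizontal theorem to abelian
varieties, and \cite{Hid16} treats the eigenvalues $a_\ell$ for a set of
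primes $\ell$ of density one. These results concern slope zero and degrees
over $\Q(\mu_{p^\infty})$, and they rest on finiteness statements for Weil
numbers up to roots of unity. We use neither these results nor such
statements (see Remark~\ref{rem:weil}).

The last section discusses possible extensions and gives an application to
the slopes within one Galois orbit. We do not know whether the first
condition in \eqref{eq:main} can be removed
(Question~\ref{q:allslopes}).

\section{Roots of unity near the boundary}\label{sec:roots}

Fix embeddings $\Qb\subset\C$ and $\Qb\subset\Qpb\subset\C_p$, the second
one inducing $v$. The \emph{house} of an algebraic number is the largest
complex absolute value of its conjugates.

Let $T$ be a variable and put $q=1+T$. For an integer $M\ge2$ let $\cW_M$
be the annulus $0<v(T)\le 1/M$, and let $\cE_M$ be the ring of bounded
rigid analytic functions on $\cW_M$ defined over $\Q_p$. Its elements are
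the series $c=\sum_{i\in\Z}c_iT^i$ with bounded coefficients in $\Q_p$ and
$v(c_i)+i/M\to\infty$ as $i\to-\infty$. The union $\cE$ of the rings
$\cE_M$ is a field, the bounded Robba ring. We write $c(\zeta)$ for the
value of $c$ at $q=\zeta$.

Let $\|c\|=\max_i|c_i|$. If $c\ne0$ and $i_0$ is the least index attaining
this maximum, then $|c|=\|c\|\,|T|^{i_0}$ at all points where $v(T)$ is
small enough. Hence a non-zero element of $\cE_M$ has finitely many zeros
on $\cW_M$, and
\begin{equation}\label{eq:gauss}
 |c(\zeta)|\longrightarrow\|c\|
 \quad\text{as the order of $\zeta\in\mu_{p^\infty}$ tends to infinity.}
\end{equation}
The derivation $\partial=q\,d/dq$ of $\cE$ has kernel $\Q_p$ and satisfies
$\|\partial c\|\le\|c\|$.

\begin{dfn}
Let $\cR$ be the $\Qpb$-span of the functions $q^\gamma\in\Z_p[[T]]$, for
$\gamma\in\Z_p$.
\end{dfn}

The functions $q^\gamma$ are eigenvectors of $\partial$ with distinct
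eigenvalues, so $\cR$ is the group algebra of the abstract group $\Z_p$.
It is a directed union of Laurent polynomial rings, hence an integrally
closed domain.

\subsection{Sums of roots of unity}

We will use three known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \emph{(Loxton \cite{Lox72})} For every $B$ there is $s$ such that
each algebraic integer of $\Qab$ of house at most $B$ is a sum of at most
$s$ roots of unity.
\item \emph{(Tate--Voloch \cite{TV96})} Given $b_1,\dots,b_s\in\C_p$,
there is $\epsilon>0$ such that for all roots of unity $\xi_i$ the sum
$\sum b_i\xi_i$ is zero or has $p$-adic absolute value at least
$\epsilon$.
\item \emph{(see Evertse \cite{Eve99})} Given non-zero $b_1,\dots,b_s$ in
a field of characteristic zero, the equation $\sum b_i\xi_i=0$ has only
finitely many solutions in roots of unity with $\xi_1=1$ and with no
vanishing proper non-empty subsum.
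\end{enumerate}
\end{thm}

For a single $p$-power root of unity we need two elementary complements.

\begin{lemma}\label{lem:primepower}
Let $\zeta\neq1$ be in $\mu_{p^\infty}$. An element of $\Z[\zeta]$ of
house at most $B$ is a sum of at most $(p-1)B^2$ numbers of the form
$\pm\zeta^j$.
\end{lemma}

\begin{proof}
Let $\zeta$ have order $p^m$ and write the element as
$x=\sum_{0\le j<\varphi(p^m)}x_j\zeta^j$ with $x_j\in\Z$. The mean of the
conjugates of $\zeta^j$ is $1$, $-1/(p-1)$ or $0$, according as $\zeta^j$
has order $1$, $p$ or more. Split the indices into classes modulo
$p^{m-1}$, each of size $p-1$. The mean of the squared complex absolute
values of the conjugates of $x$ is the sum over the classes of
\[
 \frac{p\sum x_j^2-(\sum x_j)^2}{p-1}\ \ge\ \frac{\sum x_j^2}{p-1}.
\]
Summing over all indices, $\sum|x_j|\le\sum x_j^2\le(p-1)B^2$.
\end{proof}

\begin{lemma}\label{lem:separation}
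Let $E$ be a number field and $\Sigma\subset\Z_p$ a finite set. There is a
non-zero algebraic integer $\delta$, depending only on $E$, such that the
following holds for every $\zeta\in\mu_{p^\infty}$ of large enough order.
The numbers $\zeta^\gamma$, $\gamma\in\Sigma$, are linearly independent
over $E$. If $b_\gamma\in E$ and $\sum_{\gamma\in\Sigma}b_\gamma\zeta^\gamma$
is an algebraic integer, then so is each $\delta b_\gamma$.
\end{lemma}

\begin{proof}
Choose $m\ge2$ such that the image of the cyclotomic character of $E$
contains $1+p^m\Z_p$. Let $\zeta$ have order larger than $p^m$ and let
$\Av$ be the average over $\Gal(E(\zeta)/E(\mu_{p^m}))$. This map is
$E$-linear, fixes the powers of $\zeta$ lying in $\mu_{p^m}$, and kills the
other powers. If the order of $\zeta$ is large, then
$\zeta^{\gamma'-\gamma}\notin\mu_{p^m}$ for distinct
$\gamma,\gamma'\in\Sigma$. So for $x=\sum b_\gamma\zeta^\gamma$ we have
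$b_\gamma=\Av(\zeta^{-\gamma}x)$, which proves the independence.

Write $E=\Q(\theta)$ with $\theta$ integral of minimal polynomial $g$, and
put $\delta=g'(\theta)$. Since $\Z[\zeta]$ is integrally closed, $\delta$
multiplies the ring of integers of $E(\zeta)$ into $\Z[\zeta,\theta]$. The
map $\Av$ sends this last ring to algebraic integers, which gives the
second claim.
\end{proof}

\subsection{An independence theorem}\label{sec:ultra}

To avoid repeated passage to subsequences, fix a non-principal ultrafilter
on the positive integers. \emph{Almost all $n$} means all $n$ in a set of
the ultrafilter, and limits are taken along it. Every sequence in $\Z_p$
has a limit, and a sequence with finitely many values is constant for
almost all $n$. Let $\Omega$ be the ring of sequences in $\Qpb$ modulo
equality for almost all $n$. It is an algebraically closed field
containing $\Qpb$. Let $\cX\subset\Omega^\times$ be the group of classes
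of sequences of roots of unity.

Let $\zeta=(\zeta_n)$ be a sequence in $\mu_{p^\infty}$ whose orders tend
to infinity. Put $\zeta^\gamma=(\zeta_n^\gamma)$ for $\gamma\in\Z_p$, and
\[
 \cX_0=\{\xi\in\cX:\ \xi^m=\zeta^\gamma
 \text{ for some } m\ge1 \text{ and } \gamma\in\Z_p\}.
\]
The group $\cX/\cX_0$ is torsion-free. The map $c\mapsto(c(\zeta_n))$
embeds $\cE$ in $\Omega$. Let $\cF$ be the algebraic closure of its image.
It contains $\Qpb$ and $\cX_0$.

\begin{thm}\label{thm:independence}
Elements of $\cX$ lying in distinct cosets of $\cX_0$ are linearly
independent over $\cF$.
\end{thm}

\begin{proof}
It is enough to prove independence over $\cE$. Indeed, a finitely
generated subgroup of $\cX/\cX_0$ is free. Lifts of a basis are then
algebraically independent over $\cE$, hence over $\cF$, and
$\cX_0\subset\cF^\times$.

We prove the stronger assertion that there is no relation
\begin{equation}\label{eq:approx}
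 \lim_n\ \sum_{i=1}^s c_i(\zeta_n)\,\xi_{i,n}=0\quad\text{in }\C_p,
\end{equation}
with $s\ge1$, $c_i\in\cE^\times$, and the $\xi_i=(\xi_{i,n})$ in distinct
cosets. Suppose there is one, and take $s$ minimal. By \eqref{eq:gauss} we
have $s\ge2$, and we may divide by the first term. So we assume $c_1=1$
and $\xi_{1,n}=1$.

Let $\eta_n$ generate the $p$-primary part of the group generated by
$\zeta_n$ and the $\xi_{i,n}$. Its order $p^{m_n}$ tends to infinity.
Write
\[
 \zeta_n=\eta_n^{\nu_{0,n}},\qquad
 \xi_{i,n}=\omega_{i,n}\,\eta_n^{\nu_{i,n}},
\]
with $\omega_{i,n}$ of order prime to $p$, integers $\nu_{i,n}\ge0$, and
$\nu_{1,n}=0$. For each $n$ one of $\nu_{0,n},\dots,\nu_{s,n}$ is prime to
$p$. So the limits $\nu_i=\lim_n\nu_{i,n}\in\Z_p$ are not all zero.

\medskip
\noindent\textbf{Claim:} we have
$\displaystyle\lim_n\sum_{i=1}^s
(\nu_0\,\partial c_i+\nu_ic_i)(\zeta_n)\,\xi_{i,n}=0$.

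\smallskip
Choose $b$ with $\|p^bc_i\|\le1$ for all $i$, and let $B\ge2$ be an
integer. By truncation there are $t\ge0$ and $g_i\in\Z_p[[T]]$ with
$\|g_i-p^bT^tc_i\|\le p^{-B}$. Let
$W=W(\overline{\mathbb F}_p)\subset\C_p$ and consider
\[
 G_n(x)=\sum_i g_i(x^{\nu_{0,n}})\,\omega_{i,n}\,x^{\nu_{i,n}}
 \ \in\ W[[x-1]],
\]
where $g_i$ is viewed as a function of $q$. By \eqref{eq:gauss} and
\eqref{eq:approx}, $G_n(\eta_n)$ is divisible by $p^{B-1}$ for almost all
$n$. Let $\Phi_n$ be the cyclotomic polynomial of order $p^{m_n}$. The
quotient $W[[x-1]]/(\Phi_n)$ is the valuation ring $W[\eta_n]$, so
$G_n\in(\Phi_n,p^{B-1})$. Since $v(\Phi_n'(\eta_n))\ge m_n-1$, the number
\[
 \eta_nG_n'(\eta_n)
 =\sum_i(\nu_{0,n}\,\partial g_i+\nu_{i,n}g_i)(\zeta_n)\,\xi_{i,n}
\]
is also divisible by $p^{B-1}$ for almost all $n$.

Now $\partial g_i$ differs from $p^bT^t\partial c_i+p^b\partial(T^t)c_i$
by an element of norm at most $p^{-B}$. The terms $p^b\partial(T^t)c_i$
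contribute a bounded multiple of the sum in \eqref{eq:approx}, which tends
to zero. Also $|\zeta_n-1|^t\to1$. Hence the absolute value of the sum in
the Claim has limit at most $p^{b+1-B}$. As $B$ is arbitrary, the Claim
follows.

\medskip
The term $i=1$ of the Claim is zero. By minimality of $s$ we get
$\nu_0\,\partial c_i+\nu_ic_i=0$ for every $i$. If $\nu_0$ were zero, all
the $\nu_i$ would be zero. So $\partial c_i=-\gamma_ic_i$ with
$\gamma_i=\nu_i/\nu_0$, and $\gamma_i\in\Z_p$ because
$\|\partial c_i\|\le\|c_i\|$. Therefore $c_i=b_iq^{-\gamma_i}$ with
$b_i\in\Q_p^\times$.

Put $\xi_i'=\xi_i\zeta^{-\gamma_i}$, so that $\xi'_1=1$. Then
\eqref{eq:approx} says that $\sum b_i\xi'_{i,n}$ tends to zero. By
Theorem~\ref{thm:known}(2) this sum is zero for almost all $n$. By
minimality of $s$, for almost all $n$ it has no vanishing proper non-empty
subsum. Theorem~\ref{thm:known}(3) now shows that $\xi_2'$ is a constant
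root of unity. So $\xi_2$ lies in $\cX_0$, the coset of $\xi_1$, which is a
contradiction.
\end{proof}

\section{Families from the eigencurve}\label{sec:families}

Put $\pp=p$ if $p$ is odd and $\pp=4$ if $p=2$, and let $u=1+\pp$. Weight
space, the space of continuous characters $\kappa$ of $\Z_p^\times$, is a
finite union of open unit discs. On each of them we use the coordinate
$q=1+T=\kappa(u)$.

Let $f$ be a newform of weight $k\ge2$ and level $N'p^r$ with $N'\mid N$.
Let $\chi$ be its Nebentypus and $\chi_p$ the $p$-part of $\chi$. We put
$\zeta_f=\chi_p(u)\in K_f$. The coefficients $a_\ell(f)$, for $\ell$
prime, are algebraic integers of house at most $2\ell^{(k-1)/2}$. If
$r\ge3$ and $a_p(f)\ne0$, then $\chi_p$ has conductor $p^r$
\cite[Theorem 4.6.17]{Miy89}. In that case $\zeta_f$ has order $p^r/\pp$,
and so
\begin{equation}\label{eq:valzeta}
 v(\zeta_f-1)\ge p^{-r}.
\end{equation}

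Replacing $N$ by a multiple, we assume that $N\ge5$. Let $\cC$ be the
reduced cuspidal eigencurve of tame level $\Gamma_1(N)$
\cite{CM98,Buz07}. We use the following properties.
\begin{itemize}
\item The rigid space $\cC$ is equidimensional of dimension one. Its
$\Qpb$-points above $\kappa$ are the systems of eigenvalues of the $T_\ell$
($\ell\nmid Np$), the diamond operators and $U_p$ on overconvergent cusp
forms of weight $\kappa$ and finite slope. The eigenvalues of $T_\ell$ and
$U_p$ are analytic functions $a_\ell$ and $a_p$, bounded by $1$. A newform
$f$ as above with $r\ge1$ and $a_p(f)\ne0$ gives a point with
$q=u^k\zeta_f$, and distinct newforms give distinct points.
\item Over each disc, $(T,a_p^{-1})$ is a finite map from $\cC$ to the
zero locus of the Fredholm series $\cP(T,X)$ of $U_p$.
\item A point of weight $x\mapsto x^k\chi_p(x)$, with $k\ge2$ and $\chi_p$
of conductor $p^r>1$, comes from a classical cusp form of level $Np^r$ if
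$v(a_p)<k-1$ \cite{Col97,Kas06}.
\end{itemize}
Let $\cC(h,M)$ be the admissible open subset of $\cC$ where
$0<v(T)\le1/M$ and $v(a_p)\le h\,v(T)$. The next lemma is the usual slope
factorization at the boundary (compare \cite{AIP18}). We include its short
proof.

\begin{lemma}\label{lem:finite}
For every integer $h\ge1$ there is $M_0>h$ such that
$q:\cC(h,M)\to\cW_M$ is finite and flat for all $M\ge M_0$.
\end{lemma}

\begin{proof}
Work over one disc and write $\cP=\sum_m d_m(T)X^m$, with $d_0=1$. The
eigenvalues of $U_p$ are integral, so $d_m\in\Z_p[[T]]$. As $\cP$ is
entire over the disc $v(T)\ge1$, there is $m_1$ such that
$d_m\in(p,T)^{hm+1}$ for $m>m_1$. Let $o_m\le\infty$ be the $T$-adic order
of $d_m$ modulo $p$. Let $b\le0$ be the minimum of $o_m-hm$, and let
$m_0\le m_1$ be the largest index attaining it.

Take $M>\max(h,hm_1)$. Let $A\subset\cE_M$ be the ring of series with
$c_i\in\Z_p$ and $Mv(c_i)+i\ge0$ for all $i$. It is $T$-adically complete,
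its elements are bounded by $1$ on $\cW_M$, and $p\in T^MA$. By our
choices $T^{-b}\cP(T,T^{-h}Z)$ lies in $A\langle Z\rangle$, and its
reduction modulo $T$ is a polynomial of degree $m_0$ whose leading
coefficient is a unit. By Weierstrass preparation it is a unit times a
monic polynomial of $A[Z]$.

So the part of the zero locus of $\cP$ over $\cW_M$ where $|T^hX|\le1$ is
finite over $\cW_M$. Hence so is $\cC(h,M)$. A finite map from a reduced
equidimensional curve to a smooth curve is flat.
\end{proof}

Fix $h$ and $M\ge M_0$, and let $e$ be the degree of this map. Over a
suitable finite extension $L$ of $\Q_p$, the space $\cC(h,M)$ is a union of
at most $e$ geometrically irreducible components, each finite and flat
over $\cW_M$.

\begin{dfn}
A \emph{boundary family} is such a component $Y$, for some $h$ and $M$. A
point $y\in Y(\Qpb)$ is \emph{arithmetic of weight $k$} if $k\ge2$ is an
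integer and $q(y)=u^k\zeta$ with $\zeta\in\mu_{p^\infty}$.
\end{dfn}

Near the boundary, every Hida family is a finite union of boundary
families, and so is each of the halo components of \cite{BK05,LWX17} that
lies on $\cC$.

The substitution $q\mapsto u^kq$ preserves $\cW_M$ and $v(T)$. So for each
$k\ge2$ and each $\zeta\in\mu_{p^\infty}$ with $0<v(\zeta-1)\le1/M$ there
is an arithmetic point $y$ with $q(y)=u^k\zeta$. Its slope is at most
$h/M<1$, so it is classical. Its character is primitive at $p$, so $y$ is
the point of a newform $f_y$ with $\zeta_{f_y}=\zeta$. We call the forms
$f_y$ the \emph{members} of $Y$.

The conjugates of a member $f$ over $\Q(\zeta_f,a_p(f))$ give distinct
points in one fibre of $\cC(h,M)\to\cW_M$. Therefore
\begin{equation}\label{eq:fibre}
 [K_f:\Q(\zeta_f,a_p(f))]\le e .
\end{equation}

Let $\I$ be the ring of bounded analytic functions on $Y$, tensored over
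$L$ with $\Qpb$. It is a domain containing $\cR$ and the functions
$a_\ell$, $\ell\nmid N$. Taking characteristic polynomials, we see that
$\I$ is integral over $\cE_M$. A non-zero element of $\I$ therefore
divides a non-zero element of $\cE_M$, so it has only finitely many zeros
on $Y$.

We say that $Y$ is \emph{CM} if all its members have complex
multiplication.

\begin{lemma}\label{lem:CM}
A boundary family with infinitely many CM members is CM.
\end{lemma}

\begin{proof}
Only finitely many imaginary quadratic fields are unramified outside $Np$,
so infinitely many members have CM by the same field $K$. If $\ell\nmid Np$
is inert in $K$, then $a_\ell\in\I$ has infinitely many zeros, so it is
zero. Hence every member has CM by $K$.
\end{proof}

For $H\in\cR[X]$ and a point $y$ of $Y$, let $H_y\in\Qpb[X]$ be the
polynomial obtained by evaluating the coefficients of $H$ at $y$. If
$a\in\I$ is integral over $\cR$, its minimal polynomial over the fraction
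field of $\cR$ lies in $\cR[X]$.

\begin{prop}\label{prop:interpolation}
Let $a\in\I$ and let $y_1,y_2,\dots$ be distinct arithmetic points of the
same weight $k$, with $q(y_n)=u^k\zeta_n$. Suppose that $a(y_n)$ is a root
of a monic polynomial $P_n$ of bounded degree, whose coefficients are
algebraic integers of $\Qab$ of bounded house.
\begin{enumerate}
\item The function $a$ is integral over $\cR$.
\item Let $H$ be its minimal polynomial. If $P_n\in\Z[\zeta_n][X]$ for all
$n$, then $H_{y_n}$ divides $P_n$ for infinitely many $n$.
\end{enumerate}
\end{prop}

\begin{proof}
The fibres of $q$ are finite, so the orders of the $\zeta_n$ tend to
infinity, and we can use the notation of Section~\ref{sec:ultra}.
Evaluation at $y=(y_n)$ is a homomorphism $\I\to\Omega$. It is injective,
since non-zero functions have finitely many zeros. Its image lies in $\cF$,
since $\I$ is integral over $\cE_M$ and $q\mapsto u^kq$ is an automorphism
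of $\cE_M$. The image of $\cR$ is the $\Qpb$-span of the $\zeta^\gamma$.

The $P_n$ define a monic polynomial $P\in\Omega[X]$ with root $a(y)$. By
Theorem~\ref{thm:known}(1) its coefficients are finite sums of elements of
$\cX$. Grouping these by cosets, we write
\begin{equation}\label{eq:cosets}
 P=\sum_\xi\xi\,P^{(\xi)},
\end{equation}
where $\xi$ runs over finitely many representatives of distinct cosets of
$\cX_0$, one of which is $1$. The coefficients of each $P^{(\xi)}$ are sums
of elements of $\cX_0$, and $P^{(1)}$ is monic. By
Theorem~\ref{thm:independence}, $P^{(\xi)}(a(y))=0$ for every $\xi$. The
elements of $\cX_0$ are integral over the image of $\cR$. Taking $\xi=1$
and using injectivity, we get (1).

In case (2), Lemma~\ref{lem:primepower} allows us to use only elements of
the form $(\zeta_n^{j_n})$, with signs. Suppose that an element $\xi$ of
this form lies in $\cX_0$, say $\xi^m=\zeta^\gamma$. Then $m\gamma'=\gamma$
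for $\gamma'=\lim_n j_n$, so $\xi$ is $\zeta^{\gamma'}$ times a constant
root of unity, and it lies in the image of $\cR$. Hence in
\eqref{eq:cosets} we can take each $P^{(\xi)}$ to be the image of a
polynomial in $\cR[X]$. By injectivity this polynomial vanishes at $a$, so
it is divisible by $H$. Thus the image of $H$ divides $P$ in $\Omega[X]$,
which means that $H_{y_n}$ divides $P_n$ for almost all $n$.
\end{proof}

A priori the constants in such a relation are only $p$-adic numbers. Let
$R=\sum c_{i,\gamma}q^\gamma X^i\in\cR[X]$ satisfy $R(a)=0$. We say that
$R$ is \emph{normalized} if $c_{i_0,0}=1$ for some $i_0$, and $R$ is the
only polynomial that vanishes at $a$, has $c_{i_0,0}=1$, and involves no
other monomials $q^\gamma X^i$. The minimal polynomial of an integral
element is normalized. A non-zero relation with as few terms as possible
becomes normalized after division by a suitable $cq^\gamma$.

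\begin{lemma}\label{lem:algebraic}
Suppose that $a\in\I$ takes algebraic values at all arithmetic points, and
let $R$ be a normalized relation for $a$. If $c_{i,\gamma}\neq0$, then
$c_{i,\gamma}$ and $u^\gamma$ are algebraic numbers.
\end{lemma}

\begin{proof}
Let $\varrho:\Qpb\to\Qb$ be a $\Qb$-linear map with $\varrho(1)=1$, and fix
$k\ge2$. At a point with $q(y)=u^k\zeta$ we have
$\sum c_{i,\gamma}u^{k\gamma}\zeta^\gamma a(y)^i=0$, where the numbers
$\zeta^\gamma a(y)^i$ are algebraic. Put
\[
 R'=\sum\varrho(c_{i,\gamma}u^{k\gamma})\,u^{-k\gamma}q^\gamma X^i .
\]
Applying $\varrho$, we see that $R'(a)$ vanishes at all arithmetic points of
weight $k$. So $R'(a)=0$, and $R'=R$ because $R$ is normalized. Hence
$c_{i,\gamma}u^{k\gamma}$ is algebraic. Now take $k=2$ and $k=3$.
\end{proof}

\section{Growth of Hecke fields in non-CM families}\label{sec:growth}

The relations given by Proposition~\ref{prop:interpolation} could become
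longer as $\ell$ grows, because the house of $a_\ell(f)$ grows. Comparing
different weights shows that they do not.

\begin{prop}\label{prop:exponents}
Let $Y$ be a boundary family such that $[K_f:\Q(\zeta_f)]\le D$ for all its
members $f$. Let $\ell\equiv1\pmod{N\pp}$ be a prime. Then $a_\ell$ is
integral over $\cR$, and its minimal polynomial has the form
\[
 H=X^m+\sum_{i=1}^m\Big(\sum_{\gamma\in\Sigma}c_{i,\gamma}q^\gamma\Big)X^{m-i},
 \qquad m\le D,\quad \#\Sigma\le 2^{D\,4^D}.
\]
\end{prop}

\begin{proof}
For an arithmetic point $y$ with $q(y)=u^k\zeta$, let $P_y$ be the minimal
polynomial of $a_\ell(f_y)$ over $\Q(\zeta)$. It has degree at most $D$ and
coefficients in $\Z[\zeta]$, whose house is bounded in terms of $D$, $k$
and $\ell$. By Proposition~\ref{prop:interpolation}, $a_\ell$ is integral
over $\cR$, and in each weight $k\ge2$ there are infinitely many $y$ such
that $H_y$ divides $P_y$. Call these points \emph{good}. In particular
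$m\le D$.

Let $\Sigma$ be the set of exponents that occur in $H$, and put
$\pi_\gamma=u^\gamma$. By Lemma~\ref{lem:algebraic}, the $c_{i,\gamma}$ and
the $\pi_\gamma$ ($\gamma\in\Sigma$) lie in a finite Galois extension $E$
of $\Q$. The coefficient of $X^{m-i}$ in $H_y$ is
\[
 h_i(y)=\sum_{\gamma\in\Sigma}c_{i,\gamma}\pi_\gamma^k\,\zeta^\gamma .
\]
Below we use good points at which $\zeta$ has such large order that
Lemma~\ref{lem:separation} applies to $E$ and to all the exponents that
appear.

\medskip
\noindent$\bullet$ \textbf{Integrality.} At a good point the roots of
$H_y$ are algebraic integers, hence so is $h_i(y)$. By
Lemma~\ref{lem:separation}, $\delta c_{i,\gamma}\pi_\gamma^k$ is an
algebraic integer for every $k\ge2$, with $\delta$ independent of $k$.
Letting $k$ grow, we find that each $\pi_\gamma$, $\gamma\in\Sigma$, is an
algebraic integer.

\medskip
\noindent$\bullet$ \textbf{Absolute values.} Write $\ell=u^\lambda$ with
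$\lambda\in\Z_p$, and let $\iota\in\Gal(\Qb/\Q)$ be any conjugate of complex
conjugation. At a good point, each root of $H_y$ is $a_\ell(g)$ for a
conjugate $g$ of $f_y$ with $\zeta_g=\zeta$. The Nebentypus of $g$ takes
the value $\zeta^\lambda$ at $\ell$, so
$\iota(a_\ell(g))=\zeta^{-\lambda}a_\ell(g)$. Hence
$\iota(h_i(y))=\zeta^{-i\lambda}h_i(y)$, that is,
\[
 \sum_\gamma\iota(c_{i,\gamma}\pi_\gamma^k)\,\zeta^{-\gamma}
 =\sum_\gamma c_{i,\gamma}\pi_\gamma^k\,\zeta^{\gamma-i\lambda}.
\]
Suppose that $c_{i,\gamma}\ne0$. Comparing the coefficients of
$\zeta^{-\gamma}$ gives
\[
 \iota(c_{i,\gamma})\,\iota(\pi_\gamma)^k
 =c_{i,i\lambda-\gamma}\,(\ell^i/\pi_\gamma)^k .
\]
The cases $k=2$ and $k=3$ give $\pi_\gamma\,\iota(\pi_\gamma)=\ell^i$. So
$\pi_\gamma$ divides $\ell^D$, and all its conjugates have complex absolute
value $\ell^{i/2}$.

\medskip
\noindent$\bullet$ \textbf{Degree.} Let
$G=\Gal(\Qb/\Q(\mu_{p^\infty}))$. At a good point, each conjugate of $H_y$
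under $G$ is one of the at most $2^D$ monic divisors of $P_y$. By
Lemma~\ref{lem:separation}, the tuple
$(c_{i,\gamma}\pi_\gamma^k)_{i,\gamma}$ then has at most $2^D$ conjugates
under $G$. Using $k=2$ and $k=3$, the tuple
$(\pi_\gamma)_{\gamma\in\Sigma}$ has at most $4^D$ conjugates under $G$.
The field $E'=\Q(\pi_\gamma:\gamma\in\Sigma)$ is contained in $\Q_p$, so it
is linearly disjoint from $\Q(\mu_{p^\infty})$. Therefore
$[E':\Q]\le4^D$.

\medskip
The ideal $(\ell^D)$ of $E'$ has at most $D\,4^D$ prime factors, counted
with multiplicity. So it has at most $2^{D4^D}$ divisors, and each
$(\pi_\gamma)$ is one of them. Suppose that
$(\pi_\gamma)=(\pi_{\gamma'})$. Then $\pi_\gamma/\pi_{\gamma'}$ is a unit
whose conjugates all have the same complex absolute value. By Kronecker's
theorem it is a root of unity. It also lies in the torsion-free group
$u^{\Z_p}$, so $\gamma=\gamma'$. This gives the bound on $\#\Sigma$.
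\end{proof}

We also need a standard consequence of Ribet's results.

\begin{lemma}\label{lem:dense}
Let $f_1,\dots,f_J$ be non-CM newforms of pairwise distinct weights
$k_j\ge2$. The points $(a_\ell(f_1),\dots,a_\ell(f_J))$, for primes
$\ell\equiv1\pmod{N\pp}$, are Zariski dense in affine $J$-space.
\end{lemma}

\begin{proof}
Let $\rho_j:\Gal(\Qb/\Q)\to\GL_2(\Qpb)$ be the representation attached to
$f_j$. Let $\mathbb G\subset\GL_2^J$ be the Zariski closure of the image of
$\Gal(\Qb/\Q(\mu_{N\pp}))$. By Chebotarev's theorem, a polynomial vanishing
at the given points vanishes at the tuple of traces of every element of
$\mathbb G$. So it is enough to show that $\mathbb G\supset\SL_2^J$.

Each $\rho_j$ is irreducible on every open subgroup \cite[\S4]{Rib77}.
Hence the image $\mathfrak h$ of the Lie algebra of $\mathbb G$ in
$\mathfrak{pgl}_2^J$ maps onto each factor. If it did not map onto the
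product of two factors $j\neq j'$, its image there would be the graph of an
automorphism, by Goursat's lemma. Then $\mathrm{ad}^0\rho_j$ and
$\mathrm{ad}^0\rho_{j'}$ would be isomorphic on an open subgroup. This is
impossible, since $\mathrm{ad}^0\rho_j$ has Hodge--Tate weights $0$ and
$\pm(k_j-1)$ \cite{Fal87}. A subalgebra of a product of simple Lie algebras
that maps onto each factor and each pair of factors is the whole product.
So $\mathfrak h=\mathfrak{pgl}_2^J$, and taking commutators gives
$\mathbb G\supset\SL_2^J$.
\end{proof}

\begin{thm}\label{thm:criterion}
For a boundary family $Y$ the following are equivalent.
\begin{enumerate}
\item The family $Y$ is CM.
\item For some $k\ge2$ and some $d$, infinitely many members $f$ of weight
$k$ satisfy $[\Qab(a_p(f)):\Qab]\le d$.
\item The function $a_p$ on $Y$ is algebraic over the fraction field of
$\cR$.
\item The degree $[K_f:\Q(\zeta_f)]$ is bounded as $f$ runs over the
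members of all weights.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. A member $f$ comes from a Hecke character $\psi$ of one
of finitely many imaginary quadratic fields $K$, and $a_p(f)$ is a sum of at
most two values of $\psi$. On principal ideals $\psi$ takes values in
$K\Qab=\Qab$. So $a_p(f)$ has degree at most $h_K^2$ over $\Qab$, where
$h_K$ is the class number.

\smallskip
$(2)\Rightarrow(3)$. Apply Proposition~\ref{prop:interpolation}(1) to the
minimal polynomials of the numbers $a_p(f)$ over $\Qab$.

\smallskip
$(3)\Rightarrow(4)$. Let $R$ be a normalized relation for $a_p$. By
Lemma~\ref{lem:algebraic} there is a number field $E$ such that $R_y$ has
coefficients in $E(\zeta_{f_y})$ for every arithmetic point $y$. The leading
coefficient of $R$ has finitely many zeros on $Y$. So for all but finitely
many members $f$, inequality \eqref{eq:fibre} gives
\[
 [K_f:\Q(\zeta_f)]\le e\,[E:\Q]\,\deg_XR .
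\]

$(4)\Rightarrow(1)$. Let $D$ be a bound for the degrees, and put
$S=2^{D4^D}$ and $J=(D+1)S+1$. Suppose that $Y$ is not CM. Fix
$\zeta\in\mu_{p^\infty}$ with $0<v(\zeta-1)\le1/M$. By Lemma~\ref{lem:CM}
there are non-CM members $f_1,\dots,f_J$ of distinct weights
$k_1,\dots,k_J$, all with $\zeta_{f_j}=\zeta$.

Let $V$ be the affine variety with coordinates $b_{i,s}$, $z_s$ and $x_j$
($1\le i\le D$, $1\le s\le S$, $1\le j\le J$) defined by
\[
 x_j^D+\sum_{i=1}^D\Big(\sum_{s=1}^Sb_{i,s}z_s^{k_j}\Big)x_j^{D-i}=0,
 \qquad j=1,\dots,J.
\]
These equations are monic in the $x_j$, so $\dim V\le(D+1)S<J$. Hence the
projection of $V$ to the $x$-coordinates is not Zariski dense.

Let $\ell\equiv1\pmod{N\pp}$ be prime, and let $H$ be the polynomial of
Proposition~\ref{prop:exponents}, with exponents $\gamma_1,\gamma_2,\dots$.
Take $z_s=u^{\gamma_s}$ and $b_{i,s}=c_{i,\gamma_s}\zeta^{\gamma_s}$, and
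set the unused $z_s$ and $b_{i,s}$ equal to zero. The $j$-th equation is
then the specialization of $X^{D-m}H$ at the point of $f_j$, and it holds
for $x_j=a_\ell(f_j)$. So the projection of $V$ contains
$(a_\ell(f_1),\dots,a_\ell(f_J))$ for all such $\ell$. This contradicts
Lemma~\ref{lem:dense}.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be a prime, $N\ge1$ an integer prime to $p$, $k\ge2$ and $h,d\ge1$.
Only finitely many non-CM newforms $f$ of weight $k$ and level $N'p^r$,
with $N'\mid N$ and $r\ge0$, satisfy \eqref{eq:main}.
\end{thm}

\begin{proof}
Suppose that there are infinitely many. Each level has finitely many
newforms of weight $k$, so $r$ tends to infinity along them. Choose $M$ as
in Lemma~\ref{lem:finite}. By \eqref{eq:valzeta}, all but finitely many of
these forms give points of $\cC(h,M)$. Infinitely many of them are then
members of one boundary family. This family satisfies condition (2) of
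Theorem~\ref{thm:criterion}, so it is CM, a contradiction.
\end{proof}

\begin{remark}\label{rem:weil}
A bound on the degree over $\Q(\mu_{p^\infty})$ does not confine Weil
numbers of a given weight to finitely many classes modulo roots of unity.
The roots of $X^2-(\zeta+\zeta^{-1})X+p$, for $\zeta\in\mu_{p^\infty}$, are
Weil $p$-numbers of degree at most two over that field. Suppose that one of
them is $\beta\xi$, with $\beta$ fixed and $\xi$ a root of unity. Then
\[
 \beta\xi+p\beta^{-1}\xi^{-1}-\zeta-\zeta^{-1}=0,
\]
and no proper non-empty subsum vanishes if $\zeta^4\ne1$. By
Theorem~\ref{thm:known}(3) this leaves finitely many $\zeta$ for each
$\beta$. This is why we work with all functions algebraic over $\cR$, and
not only with monomials $cq^\gamma$.
\end{remark}

The first condition in \eqref{eq:main} is what places infinitely many of the
forms in one family, where other weights are available. Our argument gives
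nothing when $p^r\,v(a_p(f))$ is unbounded, so we leave the following
problem open.

\begin{question}\label{q:allslopes}
Fix $N$, $p$, $k$ and $d$. Are there only finitely many non-CM newforms of
weight $k$ and level $N'p^r$, up to twist, with $[K_f\Qab:\Qab]\le d$?
\end{question}

\section{Possible generalizations}

One may try to replace $a_p$ by a single $a_\ell$, $\ell\nmid Np$, in
condition (2) of Theorem~\ref{thm:criterion}.
Proposition~\ref{prop:interpolation} and Lemma~\ref{lem:algebraic} still
apply. What is missing is an analogue of \eqref{eq:fibre}, since a conjugate
with the same $a_\ell$ may have a different slope.

Hilbert modular forms and definite unitary groups are other natural
settings. Section~\ref{sec:roots} applies to any family over a
one-dimensional annulus of weights. When weight space has larger dimension,
the characters of a sequence of forms may lie on a formal subtorus that
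contains no further classical weights, and Section~\ref{sec:growth} would
need a substitute. We have not treated these cases.

\subsection{Applications of Theorem~\ref{thm:main}}

\subsubsection{Abelian Hecke fields}
Taking $d=1$, a non-CM boundary family has in each weight only finitely many
members whose Hecke field is abelian over $\Q$. The same holds for a non-CM
Hida family.

\subsubsection{Slopes in a Galois orbit}
The following statement concerns the whole Galois orbit of a form. It says
that the slopes in a non-CM orbit cannot concentrate at the bottom of the
Newton polygon.

\begin{prop}
Fix $N$, $p$, $k\ge2$, $h\ge1$ and $\epsilon>0$. There are only finitely
many non-CM newforms $f$ of weight $k$ and level $N'p^r$, $N'\mid N$, such
that a proportion at least $\epsilon$ of the Galois conjugates $g$ of $f$
satisfy $v(a_p(g))\le hp^{-r}$.
\end{prop}

\begin{proof}
We may assume that $r$ is large. The conjugates $g$ in question are then
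points of $\cC(h,M)$. There are $[\Q(\zeta_f):\Q]$ possibilities for
$\zeta_g$, and at most $e$ points for each of them. Hence
$\epsilon\,[K_f:\Q]\le e\,[\Q(\zeta_f):\Q]$. So each such $g$ has
$[K_g:\Q(\zeta_g)]\le e/\epsilon$. By Theorem~\ref{thm:main} there are
finitely many such $g$, and therefore finitely many $f$.
\end{proof}

For $k=2$ and $r$ large, complex conjugation exchanges the slopes $s$ and
$1-s$. So the case $\epsilon=1/2$ covers the forms all of whose conjugates
have slope $0$ or $1$. This is the case of potentially ordinary reduction
studied in \cite{Hid12}.

\begin{thebibliography}{LWX17}

\bibitem[AIP18]{AIP18} F.~Andreatta, A.~Iovita and V.~Pilloni,
\emph{Le halo spectral}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018),
603--655.

\bibitem[BK05]{BK05} K.~Buzzard and L.~J.~P. Kilford, \emph{The $2$-adic
eigencurve at the boundary of weight space}, Compos. Math. \textbf{141}
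(2005), 605--619.

\bibitem[Buz07]{Buz07} K.~Buzzard, \emph{Eigenvarieties}, in $L$-functions
and Galois representations, London Math. Soc. Lecture Note Ser.
\textbf{320} (2007), 59--120.

\bibitem[CM98]{CM98} R.~Coleman and B.~Mazur, \emph{The eigencurve}, in
Galois representations in arithmetic algebraic geometry, London Math. Soc.
Lecture Note Ser. \textbf{254} (1998), 1--113.

\bibitem[Col97]{Col97} R.~Coleman, \emph{Classical and overconvergent
modular forms of higher level}, J. Th\'eor. Nombres Bordeaux \textbf{9}
(1997), 395--403.

\bibitem[DZ07]{DZ07} R.~Dvornicich and U.~Zannier, \emph{Cyclotomic
Diophantine problems (Hilbert irreducibility and invariant sets for
polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

\bibitem[Eve99]{Eve99} J.-H. Evertse, \emph{The number of solutions of
linear equations in roots of unity}, Acta Arith. \textbf{89} (1999), 45--51.

\bibitem[Fal87]{Fal87} G.~Faltings, \emph{Hodge--Tate structures and modular
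forms}, Math. Ann. \textbf{278} (1987), 133--149.

\bibitem[Hid11]{Hid11} H.~Hida, \emph{Hecke fields of analytic families of
modular forms}, J. Amer. Math. Soc. \textbf{24} (2011), 51--80.

\bibitem[Hid12]{Hid12} H.~Hida, \emph{A finiteness property of abelian
varieties with potentially ordinary good reduction}, J. Amer. Math. Soc.
\textbf{25} (2012), 813--826.

\bibitem[Hid14]{Hid14} H.~Hida, \emph{Hecke fields of Hilbert modular
analytic families}, Contemp. Math. \textbf{614}, Amer. Math. Soc., 2014.

\bibitem[Hid16]{Hid16} H.~Hida, \emph{Growth of Hecke fields along a
$p$-adic analytic family of modular forms}, in Families of automorphic forms
and the trace formula, Simons Symposia, Springer, 2016.

\bibitem[Kas06]{Kas06} P.~Kassaei, \emph{A gluing lemma and overconvergent
modular forms}, Duke Math. J. \textbf{132} (2006), 509--529.

\bibitem[Lox72]{Lox72} J.~H. Loxton, \emph{On the maximum modulus of
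cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.

\bibitem[LWX17]{LWX17} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over
the boundary of weight space}, Duke Math. J. \textbf{166} (2017),
1739--1787.

\bibitem[Miy89]{Miy89} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Mon81]{Mon81} P.~Monsky, \emph{On $p$-adic power series}, Math.
Ann. \textbf{255} (1981), 217--227.

\bibitem[Rib77]{Rib77} K.~Ribet, \emph{Galois representations attached to
eigenforms with Nebentypus}, in Modular functions of one variable V, Lecture
Notes in Math. \textbf{601} (1977), 17--51.

\bibitem[Ser18]{Ser18} V.~Serban, \emph{An infinitesimal $p$-adic
multiplicative Manin--Mumford conjecture}, J. Th\'eor. Nombres Bordeaux
\textbf{30} (2018), 393--408.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{R\'epartition asymptotique des
valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc.
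\textbf{10} (1997), 75--102.

\bibitem[ST14]{ST14} S.~W. Shin and N.~Templier, \emph{On fields of
rationality for automorphic representations}, Compos. Math. \textbf{150}
(2014), 2003--2053.

\bibitem[Stu23]{Stu23} E.~Stubley, \emph{Classical forms of weight one in
ordinary families}, J. Th\'eor. Nombres Bordeaux \textbf{35} (2023),
167--217.

\bibitem[TV96]{TV96} J.~Tate and J.~F. Voloch, \emph{Linear forms in
$p$-adic roots of unity}, Int. Math. Res. Not. (1996), no.~12, 589--601.

\end{thebibliography}

\end{document}
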